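\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eop}{\mbox{}\hfill\rule{3mm}{3mm}}
\title{Irreducible Holonomy Groups of Connections with Skew-Symmetric Torsion on Complete Riemannian Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\tiny\tableofcontents}

\begin{abstract}
We show that Berger's list has no counterpart for metric connections with totally skew-symmetric torsion on complete manifolds. First we construct complete polynomial metrics on Euclidean space, together with such connections, from linear spaces of nilpotent matrices. Then we prove that every irreducible tensor representation of degree $D$ of $SO(N)$, $SU(N)$ or $Sp(N)$ occurs as a holonomy representation if $N\ge 27D^6$. Moreover, every irreducible orthogonal representation of a compact connected group is a tensor factor of an irreducible holonomy representation. Among the examples are balanced Hermitian manifolds, HKT manifolds and manifolds with parallel spinors. Finally we construct a complete metric on $\R^{16}$ admitting a connection with skew-symmetric torsion and holonomy group exactly $Spin(9)$.
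\end{abstract}

{\small{\it Subj. Class.:} Differential Geometry.}

\section{Introduction}

This paper deals with the question of which irreducible subgroups of $SO(n)$ are holonomy groups of metric connections with totally skew-symmetric torsion. For vanishing torsion the answer is the theorem of M. Berger and J. Simons (see \cite{Be}, \cite{Si}): a connected irreducible holonomy group acts transitively on the sphere or is the isotropy group of a symmetric space. If the torsion is arbitrary, every connected linear group occurs (see \cite{HO}). Skew-symmetric torsion lies between these cases. It means that the connection has the Riemannian geodesics, so that every polynomial invariant under the holonomy group is a first integral of the geodesic flow.

The question goes back to A. Gray's weak holonomy (see \cite{Gr}). Nearly K\"ahler and nearly parallel $G_2$-manifolds carry connections of this kind. Th. Friedrich studied the remaining group $Spin(9)$ in \cite{F1}, and then determined which $Spin(9)$-structures, and more generally which $G$-structures, admit a connection with skew-symmetric torsion (see \cite{F2}, \cite{F3} and the survey \cite{Ag}).

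Classification theorems are known under further assumptions. The skew-torsion holonomy theorem of P.-A. Nagy and C. Olmos / S. Reggiani, which continues work of I. Agricola and Th. Friedrich, describes the Lie algebra generated by the torsion form itself (see \cite{AF}, \cite{Na}, \cite{OR}). R. Cleyton and A. Swann treated parallel torsion (see \cite{CS}). In that case an irreducible holonomy group is transitive on the sphere or is the isotropy group of one of the isotropy irreducible spaces listed by \'E. Cartan and J. Wolf (see \cite{Wo}). Further results on parallel torsion can be found in \cite{CMS}, \cite{MS}, \cite{Ni}. Whether there is a theorem of Berger type for general skew-symmetric torsion has remained open (see for example the introduction of \cite{CPR}).

We answer this question in the negative for complete manifolds. The main result (Theorem 1 of Section 4) says that {\it every} irreducible tensor representation of degree $D$ of one of the groups
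$$ SO(N),\quad SU(N),\quad Sp(N),\qquad N\ge 27D^6, $$
is the holonomy representation of a metric connection with skew-symmetric torsion on a complete, simply connected Riemannian manifold. The lists of Berger, Cartan and Wolf contain, for a simple group of large rank, only a few representations, all of degree at most four. In contrast, we obtain for any fixed $d$ all but finitely many irreducible representations $V$ of compact simple Lie groups $G$ with
$$ \dim V\le(\dim G)^d . $$
Furthermore, if $G_0\subset SO(n_0)$ is any connected irreducible group, then the irreducible group $G_0\cdot SO(N)$ acting on $\R^{n_0}\otimes\R^N$ occurs for $N\ge 27n_0$.

The construction is explicit. In Section 2 we assign a polynomial metric on a Euclidean space $V$ to endomorphisms $A_i\in\so(V)$ and vectors $u_j\in V$ such that the matrices
$$ \Phi(x)=\big(\la A_ix,u_j\ra\big),\qquad x\in V, $$
are nilpotent. The metric is complete, and it admits a connection with skew-symmetric torsion whose holonomy algebra is generated by the $A_i$. For $\Phi=0$ this is the familiar geometry of two-step nilpotent groups and torus bundles (compare \cite{GP}), whose holonomy is reducible. Irreducible holonomy becomes possible because a linear space of nilpotent matrices need not be triangularizable. We use the classical example of such a space of $(3\times3)$-matrices (see \cite{MOR}). In Sections 3 and 4 we place it inside a given representation in such a way that the $A_i$ generate the whole Lie algebra.

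In Section 5 we show that there is no short list for the Bismut connection of complete balanced Hermitian manifolds either, nor for connections with parallel spinors. In the last section we return to dimension 16. A Riemannian manifold with holonomy $Spin(9)$ is locally symmetric (see \cite{Al}, \cite{BG}). With skew-symmetric torsion we obtain an inhomogeneous complete geometry on $\R^{16}$ with this holonomy group.

All our irreducible examples have unbounded torsion. The question for compact manifolds is not decided here, nor is the question for representations whose degree is large compared with the rank.

\section{Complete metrics defined by nilpotent matrices}

Let $V$ be a Euclidean vector space. Consider endomorphisms $A_1,\ldots,A_k\in\so(V)$ and linearly independent vectors $u_1,\ldots,u_k\in V$, and let $U$ be the span of these vectors.

{\bf Definition:} {\it The system $(A_i,u_i)$ is called admissible if}
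\begin{enumerate}
\item[(1)] {\it $A_i(U)\subset U^\perp$ for all $i$;}
\item[(2)] {\it the $(k\times k)$-matrix $\Phi(x)$ with entries $\Phi_{ij}(x)=\la A_ix,u_j\ra$ is nilpotent for every $x\in V$;}
\item[(3)] {\it the restrictions of the $k$ two-forms $\la A_i\,\cdot\,,\cdot\,\ra$ to $U^\perp$ are linearly independent.}
\end{enumerate}

Fix an admissible system. By (1), $\Phi(x)$ depends only on the class of $x$ modulo $U$. By (2), the matrix
$$ \Psi=(1-\Phi)^{-1}=1+\Phi+\ldots+\Phi^{k-1} $$
is a polynomial in $x$. On the manifold $V$ we introduce the 1-forms
$$ \eta_i=\frac12\la A_ix,dx\ra,\qquad \kappa_j=\sum_i\Psi_{ji}\,\eta_i,\qquad \theta=dx+\sum_j\kappa_j\,u_j . $$
The form $\theta$ has values in $V$. We also need the $U$-valued functions $\xi_i$ and the 2-forms $\Omega_i$ given by
$$ \xi_i=\sum_j\Psi_{ji}\,u_j,\qquad \Omega_i(X,Y)=\la A_i\theta(X),\theta(Y)\ra . $$
At every point, $\xi_1,\ldots,\xi_k$ is a basis of $U$.

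{\bf Proposition 1:} {\it The form $\theta$ is a coframe, the Riemannian metric $g=\la\theta,\theta\ra$ is complete, and}
$$ d\theta=\sum_i\xi_i\,\Omega_i . $$

{\bf Proof:} Fix $x,v\in V$. Any solution $y$ of $\theta_x(y)=v$ has the form $y=v+\sum_js_ju_j$, and the equation means $s=-\kappa(y)$, that is, $(1-\Phi)s=-\eta(y)$. Since $\eta(y)=\eta(v)+\frac12\Phi s$, it is equivalent to

$(\star)$\hfill $\displaystyle\Big(1-\frac12\Phi(x)\Big)s=-\eta_x(v).$\hfill\mbox{}

By (2) there is exactly one solution. Hence $\theta$ is a coframe.

Let $x(t)$, $0\le t<t_0<\infty$, be a curve of unit speed for $g$, and put $v=\theta(\dot x)$. Then $\dot x\equiv v$ modulo $U$, so $x(t)$ stays bounded modulo $U$. Consequently $\Phi(x(t))$ is bounded, and so is $(1-\frac12\Phi(x(t)))^{-1}$, which is a polynomial in $\Phi$. Now $(\star)$ gives $|\dot x|\le C(1+|x|)$ in the Euclidean norm, and the curve remains in a compact set. Thus $g$ is complete.

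We have $d\eta_i(X,Y)=\la A_i\,dx(X),dx(Y)\ra$, and (1) gives $d\Phi_{ij}=\la A_i\theta,u_j\ra$. Inserting $dx=\theta-\sum_j\kappa_ju_j$ and using (1) again we obtain
$$ d\eta_i=\Omega_i-\sum_jd\Phi_{ij}\wedge\kappa_j . $$
On the other hand, $\eta=(1-\Phi)\kappa$ yields
$$ d\eta_i=\sum_j(1-\Phi)_{ij}\,d\kappa_j-\sum_jd\Phi_{ij}\wedge\kappa_j . $$
Therefore $d\kappa_j=\sum_i\Psi_{ji}\Omega_i$, which is the formula for $d\theta$. \eop

From now on we identify all tangent spaces with $V$ by means of $\theta$. We put $\alpha_i=\la\xi_i,\theta\ra$ and define a metric connection by
$$ \nabla=d+\omega,\qquad \omega=\sum_i\alpha_i\,A_i . $$

{\bf Theorem 1:} {\it Let $(A_i,u_i)$ be an admissible system. The connection $\nabla$ on the complete manifold $(V,g)$ has the totally skew-symmetric torsion
$$ T=\sum_i\alpha_i\wedge\Omega_i . $$
Its holonomy group is the connected subgroup of $SO(V)$ whose Lie algebra is generated by $A_1,\ldots,A_k$.}

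{\bf Proof:} The torsion is $d\theta+\omega\wedge\theta$. By Proposition 1,
$$ \la T(v,w),z\ra=\sum_i\Big\{\la\xi_i,z\ra\la A_iv,w\ra+\la\xi_i,v\ra\la A_iw,z\ra+\la\xi_i,w\ra\la A_iz,v\ra\Big\}, $$
and this is the stated 3-form.

Let $\g$ be the Lie algebra generated by the $A_i$. The form $\omega$ has values in $\g$, so the holonomy algebra is contained in $\g$. We evaluate the curvature $R=d\omega+\omega\wedge\omega$ on vectors $v,w\in U^\perp$. Since $\xi_i$ and $d\xi_i$ have values in $U$, we get $\omega(v)=\omega(w)=0$ and $d\alpha_i(v,w)=\la\xi_i,d\theta(v,w)\ra$. Hence
$$ R(v,w)=\sum_{i,j}\la\xi_i,\xi_j\ra\,\la A_jv,w\ra\,A_i . $$
The Gram matrix $(\la\xi_i,\xi_j\ra)$ is invertible. By (3), the vectors $(\la A_jv,w\ra)_j$ span $\R^k$. Thus the curvature operators at any one point span a space containing all the $A_i$, and the holonomy algebra is $\g$. The holonomy group is connected because $V$ is simply connected. \eop

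{\bf Remark 1:} Suppose that the matrices $\Phi(x)$ are simultaneously triangularizable. Then they have a common null vector $s\neq0$. All the $A_i$ annihilate $\sum_js_ju_j$, and the holonomy is reducible. So we have to use a space that cannot be triangularized. The basic example is

$(\star\star)$\hfill $\displaystyle B=\begin{pmatrix}0&a&0\\ b&0&a\\ 0&-b&0\end{pmatrix},\qquad B^2=\begin{pmatrix}ab&0&a^2\\ 0&0&0\\ -b^2&0&-ab\end{pmatrix},\qquad B^3=0 .$\hfill\mbox{}

{\bf Remark 2:} For $v,w\in U^\perp$ we have $T(v,w)=\sum_i\la A_iv,w\ra\,\xi_i$ modulo $U^\perp$. By (3), the length of $T$ can be bounded only if the polynomial $\Psi$ is constant, that is, if $\Phi=0$. Therefore, if the holonomy is irreducible, the triple $(V,g,\nabla)$ is not homogeneous and has no compact quotient.

\section{Admissible systems with a prescribed Lie algebra}

Let $\F$ be one of $\R,\C,\mathbb H$. For a Hermitian $\F$-vector space $S$ we write $\kk(S)$ for $\so(S)$, $\su(S)$ or $\mathfrak{sp}(S)$, respectively.

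{\bf Proposition 1:} {\it Let $\F^N=S\oplus S'$ be an orthogonal decomposition with $\dim_\F S'\ge5$. Let $\h\subset\kk(\F^N)$ be a subalgebra that contains $\kk(S')$ and leaves no non-zero $\F$-subspace of $S$ invariant. Then $\h=\kk(\F^N)$.}

{\bf Proof:} We may assume $S\ne0$. The isotypic decomposition under $\kk(S')$ is
$$ \kk(\F^N)=\mathfrak z\oplus\kk(S')\oplus\p . $$
Here the centralizer $\mathfrak z$ of $\kk(S')$ consists of block diagonal matrices, and $\p\cong\mathrm{Hom}_\F(S,S')$ is the space of off-diagonal matrices. The subalgebra $\h$ is the sum of its intersections with the three summands. The commuting algebra of $\kk(S')$ on $S'$ consists of the scalars. Hence $\h\cap\p$ is the space of all maps vanishing on a certain $\F$-subspace $S_0\subset S$.

The algebra $\h\cap\mathfrak z$ normalizes $\h\cap\p$ and therefore preserves $S_0$. The other two parts of $\h$ annihilate $S_0$. By assumption $S_0=0$, so $\p\subset\h$. Finally, $\p+[\p,\p]$ is a non-zero ideal of the simple Lie algebra $\kk(\F^N)$. \eop

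Now let $E$ be a Euclidean space of dimension $m\ge11$. Fix orthonormal vectors $e_1,\ldots,e_5$, denote their span by $E_0$ and its orthogonal complement by $E_1$. The next statement is our tool for finding admissible systems.

{\bf Proposition 2:} {\it Let $\g\subset\so(V)$ be a subalgebra, $\iota:\so(E)\to\g$ a homomorphism and $\varphi:E\to V$ an $\iota$-equivariant isometric embedding. Suppose that there is a subalgebra $\s\subset\g$ with the following properties:}
\begin{enumerate}
\item[a.)] {\it $\s$ annihilates $\varphi(E_0)$ and contains $\iota(\so(E_1))$;}
\item[b.)] {\it the centre of $\s$ has dimension at most one;}
\item[c.)] {\it $\s$ and $\iota(\so(E))$ together generate $\g$.}
\end{enumerate}
{\it Then there is an admissible system $(A_i,u_i)_{1\le i\le5}$ such that the $A_i$ generate $\g$.}

{\bf Proof:} Choose orthonormal vectors $a,b,c,d\in E_1$. With the convention $(y\wedge z)x=\la y,x\ra z-\la z,x\ra y$ we define elements of $\so(E)$ by
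$$ C_1=e_2\wedge a+e_4\wedge c+e_5\wedge d,\qquad C_2=e_1\wedge b+e_3\wedge a,\qquad C_3=-e_2\wedge b, $$
and $C_4=C_5=0$. The vectors $C_ie_j$ form the table
$$ (C_ie_j)=\begin{pmatrix}0&a&0&c&d\\ b&0&a&0&0\\ 0&-b&0&0&0\\ 0&0&0&0&0\\ 0&0&0&0&0\end{pmatrix}. $$
The $C_i$ map $E_0$ into $E_1$ and have no common null vector in $E_0$. So no non-zero subspace of $E_0$ is invariant under them. By Proposition 1, the $C_i$ and $\so(E_1)$ generate $\so(E)$.

For an arbitrary $Z=(Z_1,\ldots,Z_5)\in\s^5$ we put
$$ u_j=\varphi(e_j),\qquad A_i=\iota(C_i)+Z_i . $$
By a.) we have $A_iu_j=\varphi(C_ie_j)$. This proves (1). Moreover, $\Phi_{ij}(x)=-\la x,\varphi(C_ie_j)\ra$ is block triangular, with one diagonal block of the form $(\star\star)$ and one zero block. This proves (2).

Condition (3) is a Zariski open condition on $Z$. So is the condition that the $A_i$ generate $\g$. It suffices to show that each of them holds for some $Z$.

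For (3), let the $Z_i$ be the images under $\iota$ of five linearly independent elements of $\so(E_1)$.  On $\varphi(E_1)\subset U^\perp$ the two-forms of the $\iota(C_i)$ vanish, and those of the $Z_i$ are linearly independent.

For the other condition we use that a semisimple Lie algebra is generated by two elements (see \cite{Ku}). The algebra $\s$ is of compact type. Take two generators of $[\s,\s]$ and add to the first one an element spanning the centre. By b.), this gives two generators $Z_4,Z_5$ of $\s$. Put $Z_1=Z_2=Z_3=0$. Then the algebra generated by the $A_i$ contains $\s$ and the $\iota(C_i)$. Hence it contains $\iota(\so(E))$, and it equals $\g$ by c.). \eop

\section{Irreducible holonomy representations}

Let $K$ be one of the groups $SO(N)$, $SU(N)$, $Sp(N)$, acting on $\F^N$. We recall Weyl's construction of its tensor representations (see \cite{We}, \cite{Ko}), assuming $N>2D$.

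For $SO(N)$ and $Sp(N)$, let $\lambda$ be a partition of $D$. We apply the Young symmetrizer $c_\lambda$ to the traceless tensors in $(\C^N)^{\otimes D}$ and $(\C^{2N})^{\otimes D}$, respectively. For $SU(N)$, let $\lambda,\mu$ be partitions with $|\lambda|+|\mu|=D$. We apply $c_\lambda\otimes c_\mu$ to the traceless tensors in $(\C^N)^{\otimes|\lambda|}\otimes(\C^{N*})^{\otimes|\mu|}$. In each case the image is an irreducible complex $K$-module. As a real module it is irreducible or the sum of two equivalent irreducible modules. We call such a real irreducible summand an {\it irreducible tensor representation of degree $D$}.

{\bf Theorem 1:} {\it Let $Y$ be an irreducible tensor representation of degree $D\ge1$ of $K=SO(N)$, $SU(N)$ or $Sp(N)$. Let $G_0\subset SO(V_0)$ be a connected subgroup acting irreducibly on a Euclidean space $V_0$ of dimension $n_0\ge1$, and suppose that
$$ N\ge27\,n_0D^6 . $$
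Then $V=V_0\otimes_\R Y$ admits a complete Riemannian metric with polynomial coefficients and a metric connection with totally skew-symmetric torsion whose holonomy group is the image of $G_0\times K$ in $SO(V)$.}

For $n_0=1$ the holonomy representation is $Y$ itself. More generally, $V$ is irreducible whenever one of the two factors is absolutely irreducible.

{\bf Proof:} The Lie algebra $\g=\g_0\oplus\kk(\F^N)$ acts faithfully on $V$. By Theorem 1 of Section 2 it is enough to verify the assumptions of Proposition 2 of Section 3.

{\it Step 1: the homomorphism $\iota$.} Put $p=5$ if $D\ge2$ and $p=10$ if $D=1$. Let $E$ be an oriented Euclidean space of dimension $m=pD+1\ge11$, decomposed as $E=E_0\oplus E_1$ as before. Consider the spaces
$$ W_1=V_0\otimes\Lambda^pE,\qquad W_2=\ldots=W_D=\Lambda^pE . $$
Their dimensions add up to $(n_0+D-1)\binom mp$. For $D=1$ this number is $11n_0$, and for $D\ge2$ it is less than $n_0D\,(5D)^5/120$. In both cases it is at most $N-5$. We embed $W_1,\ldots,W_D$ as mutually orthogonal subspaces of $\R^N\subset\F^N$.

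The algebra $\g_0\oplus\so(E)$ acts on these spaces, $\g_0$ acting on $W_1$ only, and we let it act trivially on their orthogonal complement. This defines homomorphisms
$$ \rho:\g_0\oplus\so(E)\to\so(N)\subset\kk(\F^N),\qquad \iota:\g_0\oplus\so(E)\to\g,\quad \iota(B,C)=(B,\rho(B,C)) . $$

{\it Step 2: the embedding $\varphi$.} Let $v_s$ and $f_I$ be orthonormal bases of $V_0$ and $\Lambda^pE$. Since $m=pD+1$, the volume form of $E$ defines a map $\varphi_0:E\to V_0\otimes W_1\otimes\ldots\otimes W_D$,
$$ \varphi_0(e)=\sum_{s,I_1,\ldots,I_D}\mathrm{vol}(e\wedge f_{I_1}\wedge\ldots\wedge f_{I_D})\ v_s\otimes(v_s\otimes f_{I_1})\otimes f_{I_2}\otimes\ldots\otimes f_{I_D} . $$
This map is non-zero and $\so(E)$-equivariant. Its image is annihilated by $\iota(\g_0)$, since the tensor $\sum_sv_s\otimes v_s$ is $\g_0$-invariant.

Each of the factors $\C^N$, $\C^{N*}$, $\C^{2N}=\mathbb H^N$ in Weyl's construction contains $\R^N$ as an $SO(N)$-submodule. We regard $W_1\otimes\ldots\otimes W_D$ as a subspace of the tensor space by placing $W_l$ in the $l$-th factor. All these tensors are traceless, because the $W_l$ are mutually orthogonal and the symplectic form of $\C^{2N}$ vanishes on $\R^N$. The copies of this subspace obtained by permuting the factors are mutually orthogonal. Hence the Young symmetrizer is injective on it.

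We compose $\varphi_0$ with the Young symmetrizer and with a real $K$-equivariant projection onto $Y$, chosen so that the result is non-zero. This gives an $\so(E)$-equivariant map $\varphi:E\to V$ whose image is annihilated by $\iota(\g_0)$. As $E$ is irreducible, we can rescale $\varphi$ to an isometric embedding.

{\it Step 3: the subalgebra $\s$.} Let
$$ L=e_1\wedge\ldots\wedge e_5\wedge\Lambda^{p-5}E\ \subset\ \Lambda^pE , $$
and put $S_1=V_0\otimes L^\perp\subset W_1$ and $S_l=L^\perp\subset W_l$ for $l\ge2$. For $e\in E_0$ we have $e\wedge L=0$. Consequently
$$ \varphi_0(E_0)\subset V_0\otimes S_1\otimes\ldots\otimes S_D . $$
Let $S\subset\F^N$ be the $\F$-span of $S_1,\ldots,S_D$, and let $S'$ be its orthogonal complement. Then $\dim_\F S'\ge5$, and $\kk(S')$ annihilates $\varphi(E_0)$. The algebra $\rho(\g_0\oplus\so(E_1))$ preserves $S$ and $S'$, so it normalizes $\kk(S')$. Thus
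$$ \s=\iota\big(\g_0\oplus\so(E_1)\big)+\kk(S') $$
is a subalgebra of $\g$, and it has property a.). Since $\so(E_1)$ and $\kk(S')$ are semisimple, $\s/[\s,\s]$ is a quotient of $\g_0/[\g_0,\g_0]$. The latter has dimension at most one by Schur's lemma. This proves b.).

It remains to check c.). Let $\h$ be the algebra generated by $\s$ and $\iota(\so(E))$. The intersection $\h\cap\kk(\F^N)$ contains $\kk(S')$ and $\rho(\so(E))$. The space $L$ contains a non-zero decomposable $p$-vector, so its $SO(E)$-translates span $\Lambda^pE$. Therefore the $SO(E)$-translates of $S'$ span $\F^N$. Equivalently, no non-zero subspace of $S$ is invariant under $\rho(\so(E))$. Proposition 1 of Section 3 gives $\kk(\F^N)\subset\h$. Since $\h$ also contains $\iota(\g_0)$, we conclude that $\h=\g$. \eop

The case $K=SO(N)$, $D=1$ yields

{\bf Corollary 1:} {\it Let $G_0\subset SO(n_0)$ be any connected irreducible subgroup and $N\ge27n_0$. Then the irreducible group $G_0\cdot SO(N)\subset SO(n_0N)$ is the holonomy group of a metric connection with skew-symmetric torsion on a complete Riemannian manifold.}

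For simple groups we can express the result in terms of dimensions.

{\bf Corollary 2:} {\it Fix an integer $d\ge1$. Consider all pairs $(\g,V)$ of a compact simple Lie algebra and a non-trivial real irreducible representation with $\dim V\le(\dim\g)^d$. With finitely many exceptions, each such pair is the holonomy representation of a metric connection with skew-symmetric torsion on a complete Riemannian manifold.}

{\bf Proof:} There are only finitely many pairs of bounded rank. So we may assume that $\g$ is classical and that its rank $r$ is large compared with $d$. Then $\dim V\le(3r^2)^d$. Let $\sum_ia_i\varpi_i$ be the highest weight of an irreducible summand of $V\otimes\C$, with the usual numbering of the fundamental weights.

For every $h\le r$ there is a positive coroot of height $h$ involving the $i$-th simple coroot. Weyl's dimension formula therefore gives
$$ \dim V\ge\prod_{h=1}^r\Big(1+\frac{a_i}h\Big)=\binom{r+a_i}{a_i} , $$
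and hence $a_i\le2d$. If $a_i\ne0$, then $\dim V$ is at least the number of elements in the Weyl orbit of $\varpi_i$. This number is $\binom{r+1}i$ in type $A_r$, and it is at least $\max\{2^{i-1},\binom ri\}$ in the other types. Thus $i\le2d$, or $\g$ is of type $A_r$ and $i\ge r+1-2d$. Consequently $V$ is a tensor representation whose degree is bounded in terms of $d$ alone, and Theorem 1 applies with $n_0=1$. \eop

{\bf Example:} For large $N$, the group $SO(N)$ occurs on $\Lambda^3\R^N$ and on the space of harmonic cubic polynomials. The groups $G_2\cdot SO(N)$ and $Spin(9)\cdot SO(N)$ occur on $\R^7\otimes\R^N$ and $\R^{16}\otimes\R^N$. None of these is transitive on the sphere or appears in the lists of Cartan and Wolf.

\section{Hermitian structures and parallel spinors}

An irreducible Riemannian holonomy group of a simply connected manifold with a parallel spinor is one of $SU(n)$, $Sp(n)$, $G_2$, $Spin(7)$ (see \cite{Wa}). In the presence of torsion, Strominger's model with constant dilaton leads to the spinor equations
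$$ \nabla\psi=0,\qquad T\cdot\psi=0 $$
(see \cite{St}, \cite{Ag}). Our examples solve both of them as soon as the holonomy algebra fixes a spinor.

{\bf Proposition 1:} {\it Let $(A_i,u_i)$ be an admissible system generating $\g\subset\so(V)$.}
\begin{enumerate}
\item {\it Suppose that $\g\subset\su(V,J)$ for an orthogonal complex structure $J$ of $V$. Then $J$ defines, via the coframe $\theta$, an integrable complex structure. The metric $g$ is Hermitian and balanced, and $\nabla$ is its Bismut connection.}
\item {\it A spinor annihilated by $\g$ defines a spinor field $\psi$ with $\nabla\psi=0$ and $T\cdot\psi=0$.}
\end{enumerate}

{\bf Proof:} For all $x,y\in V$ we have
$$ \Big\la\sum_iA_i\xi_i(x),y\Big\ra=-\mathrm{tr}\big(\Psi(x)\Phi(y)\big)=\frac{d}{dt}\Big|_{t=0}\log\det\big(1-\Phi(x+ty)\big)=0 . $$
Hence $\sum_iA_i\xi_i=0$.

In the first case the forms $\Omega_i$ have type $(1,1)$, and so has $d\theta$. Therefore $J$ is integrable. The connection $\nabla$ preserves $g$ and $J$ and has skew-symmetric torsion, so it is the Bismut connection. The Lee form is a constant multiple of $z\mapsto\sum_lT(Jz,b_l,Jb_l)$, where $b_l$ is an orthonormal basis (see \cite{IP}). Since $A_i\in\su(V,J)$, the formula for $T$ gives
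$$ \sum_lT(z,b_l,Jb_l)=2\Big\la J\sum_iA_i\xi_i,z\Big\ra=0 . $$
Thus $g$ is balanced.

In the second case let $\psi$ be constant with respect to $\theta$. Then $\Omega_i\cdot\psi=0$ and $\nabla\psi=0$. In the Clifford algebra we have $\alpha_i\wedge\Omega_i=\xi_i\cdot\Omega_i+A_i\xi_i$. Therefore $T\cdot\psi=(\sum_iA_i\xi_i)\cdot\psi=0$. \eop

If a simple group preserves an orthogonal complex structure, then it lies in the special unitary group and fixes a spinor. If it preserves three anticommuting ones, then $\nabla$ is the Bismut connection of all three, which is the definition of an HKT structure. Thus we obtain the following

{\bf Corollary:} {\it Let $N\ge27D^6$. Every irreducible tensor representation of degree $D$ of $SU(N)$ with $\lambda\ne\mu$ is the Bismut holonomy representation of a complete balanced Hermitian manifold. Every irreducible tensor representation of odd degree $D$ of $Sp(N)$ is the Bismut holonomy representation of a complete balanced HKT manifold. All these manifolds carry non-trivial solutions of $\nabla\psi=0$, $T\cdot\psi=0$.}

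\section{A complete geometry with holonomy $Spin(9)$ on $\R^{16}$}

The criterion of Section 2 also applies outside the range of Section 4. We realize the spin representation of $Spin(9)$ on $\R^{16}=\Oc\oplus\Oc$ by the symmetric endomorphisms
$$ I_x(y,z)=(xz,\bar xy)\quad(x\in\Oc),\qquad I_9(y,z)=(y,-z) . $$
They span a space $\R^9=\R^8\oplus\R I_9$. The algebra $\spin(9)$ is spanned by the products of two orthogonal elements of $\R^9$, and it acts on $\R^9$ by commutators (see \cite{F1}). It contains the derivation algebra $\g_2$ of $\Oc$, acting diagonally.

Let $\bi,\bj$ be orthonormal imaginary octonions. We use the following standard consequences of triality.
\begin{itemize}
\item $G_2$ acts transitively on orthonormal pairs of imaginary octonions.
\item The annihilator of $(0,1),(\bi,0),(\bj,0)$ in $\spin(9)$ is an algebra $\su(3)$. It commutes with $I_9$ and acts on $\Oc\oplus0$ as $\R^2\oplus\C^3$.
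\item The annihilator of $(1,0),(\bi,0),(\bj,0)$ is an algebra $\mathfrak{sp}(2)$. It commutes with $I_9$, and its group is transitive on the unit sphere of $0\oplus\Oc$.
\end{itemize}

{\bf Theorem 1:} {\it There is a complete Riemannian metric with polynomial coefficients on $\R^{16}$ admitting a metric connection with non-zero skew-symmetric torsion whose holonomy group is $Spin(9)$.}

{\bf Proof:} Put $u_1=(\bi,0)$, $u_2=(1,1)$, $u_3=(\bj,0)$. Let $\mathcal A$ be the vector space of all triples $(A_1,A_2,A_3)$ in $\spin(9)$ such that
$$ A_1u_1=A_1u_3=A_3u_1=A_3u_3=A_2u_2=0,\qquad A_1u_2=A_2u_3,\qquad A_3u_2=-A_2u_1 . $$
For such a triple the table $(A_iu_j)$ has the form $(\star\star)$, so (2) holds. The vectors $A_1u_2$ and $A_3u_2$ are orthogonal to $U$ by skew-symmetry, so (1) holds too.

A non-zero element of $\spin(9)$ has the 16 eigenvalues $\sqrt{-1}\,(\pm t_1\pm t_2\pm t_3\pm t_4)$, and at most half of them vanish. Its rank is therefore at least 8. An endomorphism whose two-form vanishes on $U^\perp$ has rank at most 6. Hence (3) holds whenever the $A_i$ are linearly independent. We have to find a linearly independent triple in $\mathcal A$ that generates $\spin(9)$.

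Choose generators $A_1^0,A_3^0$ of $\su(3)$ and write
$$ A_1^0u_2=(a,0),\qquad A_3^0u_2=(-b,0) . $$
The octonions $a,b$ are orthogonal to $1,\bi,\bj$, and for a generic choice they are linearly independent. Let $A_2^0=\delta\in\g_2$ be a derivation with $\delta\bi=b$ and $\delta\bj=a$. Then $A^0$ is a linearly independent triple in $\mathcal A$.

All three $A_i^0$ commute with $I_9$ and annihilate $(0,1)$. Thus $I_x\mapsto I_x(0,1)=(x,0)$ identifies their actions on $\R^8$ and on $\Oc\oplus0$. An $\su(3)$-invariant subspace of $\Oc\oplus 0$, or its orthogonal complement, lies in the plane spanned by $\bi,\bj$. But $\delta$ maps this plane injectively into its orthogonal complement. Therefore $A^0$ acts irreducibly on $\R^8$.

Next choose a unit octonion $w$ orthogonal to $1,\bi,\bj,a,b$. Write $w=xy$ with orthonormal imaginary octonions $x,y$. The endomorphism $P=I_wI_9-I_xI_y$ satisfies
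$$ P(1,1)=0,\qquad P(z,0)=(x(yz),-wz) . $$
The map $z\mapsto x(yz)$ is skew-symmetric, and its values at $\bi$ and $\bj$ are imaginary. So there is a derivation $\delta'\in\g_2$ with the same values at $\bi$ and $\bj$. For $A_2'=P-\delta'$ we obtain
$$ A_2'u_2=0,\qquad A_2'u_1=(0,-w\bi),\qquad A_2'u_3=(0,-w\bj) . $$
Choose $A_1',A_3'\in\mathfrak{sp}(2)$ with $A_1'(0,1)=(0,-w\bj)$ and $A_3'(0,1)=(0,w\bi)$. Then $A'\in\mathcal A$, and
$$ [A_1',I_9]=[A_3',I_9]=0,\qquad [A_2',I_9]=2I_w . $$

We claim that $A^0+tA'$ acts irreducibly on $\R^9$ for small $t\ne0$. Otherwise there are proper non-zero invariant subspaces for a sequence $t\to0$. After passing to a subsequence they converge to an invariant subspace of $A^0$, that is, to $\R I_9$ or $\R^8$. Taking orthogonal complements if necessary, we obtain invariant lines spanned by vectors $I_9+tn_t$ with $n_t\in\R^8$. A skew-symmetric endomorphism annihilates an invariant line, so
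$$ [A_i',I_9]+[A_i^0+tA_i',n_t]=0,\qquad i=1,2,3 . $$
The $A_i^0$ have no common null vector in $\R^8$. Hence the $n_t$ are bounded and have an accumulation point $I_z$. The equations for $i=1,3$ show that $z$ is a combination of $\bi$ and $\bj$. The equation for $i=2$ gives $\delta z=-2w$. This is impossible, since $w$ is orthogonal to $a$ and $b$.

For small $t\neq0$ the triple $A^0+tA'$ is still linearly independent, and it still generates an algebra of dimension at least $\dim\su(3)=8$. The only proper subalgebras of $\so(9)$ acting irreducibly on $\R^9$ are $\so(3)$ and $\so(3)\oplus\so(3)$. Consequently the triple generates $\spin(9)$. The assertion now follows from Theorem 1 and Remark 2 of Section 2. \eop

{\bf Remark:} By \cite{F2}, the $Spin(9)$-structure preserved by this connection is of type $\mathcal P_1\oplus\mathcal P_2$. It therefore belongs to the class of nearly 3-parallel structures introduced in \cite{F1}. By Remark 2 of Section 2 it is not homogeneous.

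\section{References}
\renewcommand{\refname}{}
\vspace{-1cm}
\end{document}
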